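\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{(\alph{subsection})}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title[Uniqueness of locally convex hypersurfaces]{Uniqueness and exact multiplicity of locally convex hypersurfaces with small prescribed curvature and boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We count the strictly locally convex hypersurfaces in $\R^{n+1}$ with a given boundary and small constant curvature, for a general curvature function. Unless the boundary is an ovaloid in a hyperplane, each deformation class contains exactly one solution once the curvature is small enough. The solutions are not assumed to be graphs, to be embedded, to have a given topology or to lie inside a barrier. In particular there is no large solution, so the analogue of Rellich's conjecture fails for all these boundaries. As an application, a nonplanar Jordan curve on an ovaloid bounds exactly two surfaces of each small constant positive Gauss curvature.
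\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma\subset\R^{n+1}$, $n\ge2$, be a smooth closed embedded submanifold of codimension $2$, possibly disconnected. The Plateau problem for a curvature function $f$ is
\begin{equation}\label{plateau}
f(\kappa[\Sigma])=\psi(X),\qquad \partial\Sigma=\Gamma,
\end{equation}
where $X$ is the position vector and $\kappa=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures of the hypersurface $\Sigma$. We consider strictly locally convex $\Sigma$, for which all $\kappa_i$ are positive up to the boundary.

The existence theory is well developed. Building on \cite{CNS} and \cite{HRS}, Guan and Spruck \cite{GS1} solved the problem for radial graphs of constant Gauss curvature when there is a subsolution. Su \cite{Su} treated radial graphs for general $f$ and variable $\psi$; see also \cite{Sui}. The immersed case is due to Guan and Spruck \cite{GS2,GS3}, Trudinger and Wang \cite{TW} and Smith \cite{Smith}. Each of these theorems produces a solution inside a given barrier.

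Much less is known about the number of solutions. Smith \cite{Smith} lists uniqueness among three problems left open by the existence theory. Uniqueness results are available for graphs over a hyperplane, for embedded hypersurfaces with round boundary \cite{AM}, and for certain $f$ in negatively curved ambient spaces \cite{Lab,Smith}. In $\R^{n+1}$ the zeroth order term of the linearized operator has the wrong sign, and the Gauss image need not lie in a hemisphere, however small the curvature is. One might even expect uniqueness to fail always. A circle bounds a small and a large spherical cap. For small constant mean curvature every smooth Jordan curve bounds a second, large solution: this is Rellich's conjecture, proved by Brezis and Coron \cite{BC} and Struwe \cite{Struwe}. We shall see that for locally convex hypersurfaces this behavior is exceptional.

We say that $\Sigma$ \emph{spans} $\Gamma$ if it is a smooth, strictly locally convex immersion $X:M\to\R^{n+1}$ of a compact connected manifold with $\partial M=\Gamma$, and $X$ is the identity on $\Gamma$. Immersions that differ by a reparametrization are identified. Two such hypersurfaces are in the same \emph{deformation class} if they are joined by a smooth path of hypersurfaces spanning $\Gamma$. An \emph{ovaloid} is a closed convex hypersurface with positive principal curvatures.

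The function $f$ is smooth and symmetric in the positive cone $\Gamma_n^+\subset\R^n$, continuous on its closure, and satisfies
\begin{gather}
f_i=\partial f/\partial\lambda_i>0\ \text{ in }\Gamma_n^+,\qquad f=0\ \text{ on }\partial\Gamma_n^+,\label{f1}\\
f\text{ is concave and homogeneous of degree one},\qquad f(1,\dots,1)=1.\label{f2}
\end{gather}
For existence only, we also use the condition of \cite{GS3,Su},
\begin{equation}\label{f3}
f(1,\dots,1,t)\to\infty\quad\text{as }t\to\infty.
\end{equation}
The $n$-th root of the Gauss curvature satisfies all three conditions. The normalized quotients $(S_n/S_k)^{1/(n-k)}$ satisfy the first two.

\begin{mainthm}
Assume \eqref{f1}--\eqref{f2}, and let $\cC$ be a deformation class of hypersurfaces spanning $\Gamma$.
\begin{enumerate}
\item[(i)] Suppose that $\Gamma$ is not an ovaloid in a hyperplane. For all sufficiently small $c>0$, at most one member of $\cC$ satisfies $f(\kappa)=c$.
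\item[(ii)] Let $\Gamma$ be arbitrary, $\psi$ a smooth positive function on $\R^{n+1}$ and $B$ an open ball containing $\Gamma$. For all sufficiently small $c>0$, at most one member of $\cC$ lies in $B$ and satisfies $f(\kappa)=c\psi(X)$.
\item[(iii)] If \eqref{f3} holds, then ``at most one'' can be replaced by ``exactly one'' in {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{mainthm}

The threshold for $c$ comes from compactness arguments. It depends on $\cC$ and $f$, and in (ii) on $\psi$ and $B$. The strictly locally convex radial graphs $X=\rho(x)x$ of \cite{Su} with a given domain and boundary form a convex set in the variable $1/\rho$. They therefore lie in one class, and (ii) shows that the solution found there is unique for small curvature.

Spherical caps show that some exception is needed in (i). We do not decide which other hyperplanar ovaloids bound large solutions. The smallness of $c$ is needed too. For $c<1$, the two caps of radius $1/c$ on one side of a unit $(n-1)$-sphere are in the same class, and their Jacobi operators have no Dirichlet kernel. Both persist when the boundary is made slightly nonplanar. By (i), the second solution is then lost as $c\to0$.

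In many cases we can count all solutions at once.

\begin{thm}\label{analytic}
Assume \eqref{f1}--\eqref{f3}. Let $\Gamma$ be real analytic and not an ovaloid in a hyperplane. For all small $c>0$ the number of hypersurfaces spanning $\Gamma$ with $f(\kappa)=c$ is finite and equals the number of deformation classes. In particular it is independent of $c$ and $f$.
\end{thm}

\begin{thm}\label{ovaloid}
Assume \eqref{f1}--\eqref{f3}. Let $\Gamma$ lie on an ovaloid $O\subset\R^{n+1}$ but not in a hyperplane. For all small $c>0$ the number of hypersurfaces spanning $\Gamma$ with $f(\kappa)=c$ equals the number of components of $O\setminus\Gamma$ whose boundary is all of $\Gamma$. This number is two if $\Gamma$ is connected, and at most one otherwise.
\end{thm}

\begin{proof}[Proof of Theorems \ref{analytic} and \ref{ovaloid}]
Proposition \ref{count} shows that in both cases there are finitely many classes, and lists them in the second case. Apply the Main Theorem to each class.
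\end{proof}

The paper is organized as follows. In Section \ref{prelim} we represent all members of $\cC$ by support functions on one spherical manifold $W$. They lie above a fixed function $h_0$, which describes a flat ``hull'' of the class. In Section \ref{apriori} we bound the diameter of solutions without any barrier, and show that they approach the hull as $c\to0$. In Section \ref{unique} we prove a comparison principle near the hull. Sections \ref{apriori} and \ref{unique} contain the main new arguments. In Section \ref{exist} we adapt the methods of \cite{GS3,Su} to obtain a solution in the prescribed class.

\section{Preliminaries and the dual manifold}\label{prelim}
We write $\nu$ for the outer unit normal, so that $d\nu$ is positive definite. For a unit vector $e$ and a convex function $u$ on a domain in $e^\perp$, the graph $X=x-u(x)e$ has outer normal parallel to $e+Du$. We write $f(\kappa)=G(D^2u,Du)$. Thus $G(Q,y)$ is the value of $f$ on the eigenvalues of $Q>0$ relative to $\sqrt{1+|y|^2}\,(I+y\otimes y)$. It is increasing, concave and homogeneous in $Q$. With $G^{ij}=\partial G/\partial Q_{ij}$ this gives
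\begin{equation}\label{G1}
G(Q+Q',y)\ge G(Q,y)+G(Q',y),\qquad G^{ij}(Q,y)Q'_{ij}\ge G(Q',y).
\end{equation}
For $y,y'$ in a bounded set we also have
\begin{equation}\label{G2}
G(Q,y')\le(1+C|y-y'|)\,G(Q,y),\qquad |G_y|+|G^{ij}Q_{jk}|\le CG.
\end{equation}
These follow from the minimax principle and from $0<f_i\kappa_i\le f$.

Let $\xi:W\to\Sn$ be a local diffeomorphism and $g$ the induced metric. For a function $h$ on $W$ put
\[
X_h=\nabla h+h\xi,\qquad A[h]=\nabla^2h+hg=dX_h.
\]
If $A[h]>0$, then $X_h$ is strictly locally convex with normal $\xi$, and its principal radii are the eigenvalues of $A[h]$. Every strictly locally convex hypersurface arises in this way from its Gauss map and its support function $\la X,\nu\ra$. We call $h$ \emph{convex} if locally its extension of degree one to $\R^{n+1}$ is convex. Then $h''+h\ge0$ along geodesics. Consequently:
\begin{equation}\label{ode}
\parbox{0.85\textwidth}{If $h$ is convex and $h-\la p,\xi\ra$ vanishes with its derivative at the initial point of a geodesic of length less than $\pi$, then $h\ge\la p,\xi\ra$ along it. The inequality is strict after the initial point if $A[h]>0$.}
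\end{equation}

From now on we fix $\cC$ and one member $X:M\to\R^{n+1}$. The following lemma goes back to van Heijenoort \cite{vH}; see also \cite{TW}.

\begin{lem}\label{cap}
Let $z$ be an interior point of $M$ and $\ell=\la X,\nu(z)\ra$. Let $D_s$ be the component of $\{\ell\ge s\}$ containing $z$, and $s_0$ the largest $s$ for which $D_s$ meets $\Gamma$. For $s_0\le s<\ell(z)$, $D_s$ is a disc, and $\ell=s$, $d\ell\ne0$ on $\partial D_s$. The map $X$ embeds $D_s$, and $X(\partial D_s)$ is an ovaloid in its hyperplane. Together with its flat base, $X(D_s)$ bounds a convex body.
\end{lem}

\begin{proof}
Extend $M$ slightly beyond $\Gamma$. Every critical point of $\ell$ is a nondegenerate maximum or minimum. Hence $D_s$ remains a disc with regular boundary as $s$ decreases to $s_0$. The only alternative is that $\partial D_s$ shrinks to a minimum, and then $M$ would be closed. Each $\partial D_s$ is strictly locally convex in its hyperplane. Its Gauss map has degree one, by continuity in $s$, so it is an ovaloid. Thus $D_s$ is embedded. The body it bounds is connected and locally convex, hence convex.
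\end{proof}

We call these discs \emph{caps}. Orient the normal planes of $\Gamma$ so that the rotation $J$ by $\pi/2$ takes $\nu$ to the inner conormal of $M$. This orientation is the same for all members of $\cC$. For a unit normal $\xi$ of $\Gamma$ at $p$ set
\[
\xi^t=\cos t\;\xi+\sin t\;J\xi,\qquad b_\xi(\tau,\tau)=-\la D_\tau\tau,\xi\ra\quad(\tau\in T_p\Gamma).
\]
The set $N_p=\{\xi:b_\xi>0\}$ is an open arc of length at most $\pi$ containing $\nu(p)$. We order its closure by increasing $t$. Let $N=\{(p,\xi):\xi\in N_p\}$. The map $(p,\xi)\mapsto\xi$ is a local diffeomorphism on $N$. A smooth section of $N$ is called a \emph{framing}.

The \emph{dual manifold} is
\[
W=M\cup\{(p,\xi)\in N:\ \xi\le\nu(p)\},
\]
where $p\in\partial M$ is glued to $(p,\nu(p))$. Since $d\nu>0$, the lift of $t\mapsto\nu(p)^t$ by the Gauss map enters $M$ for $t>0$. So the two pieces lie on opposite sides of $\nu(\Gamma)$, and the Gauss map extends to a local diffeomorphism $\xi:W\to\Sn$. The manifold $W$ is connected and has one end for each component of $\Gamma$.

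For $z$ in the interior of $M$ define, with the notation of Lemma \ref{cap},
\[
h_0(z)=s_0,\qquad P(z)=D_{s_0}\cap\Gamma.
\]
For $z=(p,\xi)$ in the second piece put $h_0(z)=\la p,\xi\ra$ and $P(z)=\{p\}$. One should think of $h_0$ as the support function of a hypersurface of zero Gauss curvature, like the one in \cite{GS2}. For discs in $\R^3$, the points of the set $Z$ below correspond to the maximal caps of Ghomi \cite{Gh2}.

\begin{lem}\label{hull}
\begin{enumerate}
\item[(i)] For $z\in W$ there are arbitrarily small compact neighborhoods $U$ of $P(z)$ in $\Gamma$ such that, for $z'$ near $z$,
\begin{equation}\label{local}
h_0(z')=\max_{q\in U}\la q,\xi(z')\ra
\end{equation}
and $P(z')$ is the set of maximum points. In particular $h_0$ is convex.
\item[(ii)] For $p\in\Gamma$ the set $\gamma_p=\{z:p\in P(z)\}$ is a geodesic arc. Along it $\xi$ runs from the initial point of $N_p$ (excluded) to a point $\mu(p)\in\overline{N_p}$ (included). The field $\mu$ is continuous and $\nu<\mu$.
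\item[(iii)] The set $Z$ of endpoints of these arcs is compact, and $\gamma_p$ meets $Z$ only at its endpoint. The arcs identify $W\setminus Z$ with $\{(p,\xi)\in N:\xi<\mu(p)\}$, where $h_0=\la p,\xi\ra$ is smooth.
\item[(iv)] If $\mu(p)\in N_p$, there is $q\in\Gamma$ at which $\mu(p)$ is normal to $\Gamma$, with $\la q-p,\mu(p)\ra=0$ and $\la q-p,J\mu(p)\ra>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be interior to $M$. In the extension of $M$ take the disc $D$ at a level slightly below $s_0$, and let $U=D\cap\Gamma$. For $z'$ near $z$, the caps around $z'$ at levels near $s_0$ are the superlevel sets of $\la X,\xi(z')\ra$ in $D$. This gives (i). For $z\in\partial M$ the same argument applies to a small disc around $z$. At points $(p,\xi)$ of the second piece we use that $p$ is a nondegenerate maximum of $\la\cdot,\xi\ra$ on $\Gamma$. By (i), the relation $p\in P(z)$ is closed.

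Let $z$ be interior to $M$, $p\in P(z)$ and $\xi=\xi(z)$. Then $\partial D_{s_0}$ is tangent to $\Gamma$ at $p$, and the gradient of $\ell$ points into $M$. So $\xi=\nu(p)^t$ with $0<t<\pi$. Also $b_\xi\ge0$ by (i). The inner normal of the ovaloid $X(\partial D_{s_0})$ at $p$ is $J\xi$. Hence
\begin{equation}\label{inward}
\la q-p,\xi\ra=0,\quad \la q-p,J\xi\ra>0\qquad\text{for }q\in P(z)\setminus\{p\}.
\end{equation}
It follows that $\la q-p,\nu(p)\ra<0$ for these $q$. The same inequality holds for $q\ne p$ near $p$, and so on $U\setminus\{p\}$ if $U$ is small. For $0<t'<t$ the vector $\nu(p)^{t'}$ is a positive combination of $\nu(p)$ and $\xi$, so $p$ is the only maximum point of $\la\cdot,\nu(p)^{t'}\ra$ on $U$. Thus $P=\{p\}$ at the points near $z$ with normal $\nu(p)^{t'}$, $t'<t$.

By closedness we can follow this geodesic backwards until it reaches $\partial M$, which it must do at $p$. Therefore $\gamma_p\cap M$ is the lift, starting at $p$, of an arc $\{\nu(p)^t:0\le t\le t(p)\}$. For $t<t(p)$ we have $P=\{p\}$ and $\nu(p)^t\in N_p$. Conversely, suppose these two properties hold at a point of $\gamma_p$ with parameter $t$. A unique nondegenerate maximum is stable, so (i) gives $t(p')>t$ for all $p'$ near $p$. Hence $t(p)$ is positive and lower semicontinuous, and one of the two properties fails at the endpoint. By closedness $t(p)$ is also upper semicontinuous, and the endpoint depends continuously on $p$. Put $\mu(p)=\nu(p)^{t(p)}$. Then (ii) and (iii) follow, and (iv) follows from \eqref{inward}.
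\end{proof}

For a framing $\nu'<\mu$ let $W_{\nu'}=W\setminus\{(p,\xi):\xi<\nu'(p)\}$. This is a compact connected manifold with boundary $\Gamma$, and these sets form a neighborhood basis of $Z$. We call $h\in C^1(W)$ \emph{admissible}, with framing $\nu'$, if $h=h_0$ outside $W_{\nu'}$, and $h$ is smooth with $A[h]>0$ on $W_{\nu'}$. Then $h$ is convex and $X_h:W_{\nu'}\to\R^{n+1}$ spans $\Gamma$. By \eqref{ode} along the arcs,
\begin{equation}\label{above}
h\ge h_0,\qquad \{h>h_0\}=\operatorname{int}W_{\nu'}.
\end{equation}
The next construction is modeled on the tubes used in \cite{Gh1}.

\begin{lem}\label{barrier}
Let $\nu'<\mu$ be a framing whose angle with $\mu$ is at most $\delta$. There are an admissible $h$ with framing $\nu'$ and a number $R>0$ such that
\[
A[h]\ge Rg\ \text{ on }W_{\nu'},\qquad h-h_0\le\delta^2R.
\]
\end{lem}

\begin{proof}
Cover $W_{\nu'}$ by finitely many compact neighborhoods on which \eqref{local} holds. On each of them put
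\[
k(z)=\max_{q\in U}\la q-\epsilon\nu'(q),\xi(z)\ra.
\]
For small $\epsilon$ the maximum points lie in the interior of all the relevant sets $U$. So the definitions agree and give a convex function near $W_{\nu'}$. At $z=(p,\nu'(p))$ the point $p$ is critical, and is therefore the unique and nondegenerate maximum point. Hence $k$ is smooth near $\partial W_{\nu'}$, and $X_{k+\epsilon}=p=X_{h_0}$ on $\partial W_{\nu'}$.

If $q$ is a maximum point for $z\in W_{\nu'}$, then
\[
k+\epsilon-h_0\le\epsilon\big(1-\la\nu'(q),\xi(z)\ra\big)\le\epsilon\big(\delta^2/2+o(1)\big),
\]
because every limit of such pairs $(q,z)$ as $\epsilon\to0$ has $z\in\gamma_q$. Fix $\epsilon$ small.

Rotations close to the identity lift to a neighborhood of $W_{\nu'}$. Averaging over them gives smooth convex functions $k_\sigma$ that converge to $k$ uniformly, and smoothly near $\partial W_{\nu'}$. Let $\chi$ be a cutoff function supported in the latter region and equal to $1$ near $\partial W_{\nu'}$. Then $h=\epsilon+k_\sigma+\chi(k-k_\sigma)$ and $R=3\epsilon/4$ have the required properties when $k_\sigma$ is close to $k$.
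\end{proof}

\begin{lem}\label{class}
The members of $\cC$ are exactly the hypersurfaces $X_h$ with $h$ admissible. All of them have the same $W$, $h_0$, $P$ and $\mu$.
\end{lem}

\begin{proof}
If $h$ is admissible, the dual manifold of $X_h$ is $W$ by construction. Let $h_0'$ be the function defined by its caps. Both $h_0$ and $h_0'$ are convex, and they agree outside $W_{\nu'}$. Applying \eqref{ode} along the arcs of each, we get $h_0'\ge h_0\ge h_0'$. The set $P(z)$ consists of the extreme points of the subdifferential of $h_0$ at $z$, so $P$ and $\mu$ agree as well.

The Gauss map of a spanning hypersurface close to $X_h$ lifts to an embedding into $W$. This embedding takes the boundary to a framing $\nu''<\mu$, so its image is $W_{\nu''}$, and the support function is admissible. Thus $(W,h_0)$ is locally constant along deformations, and every member of $\cC$ is some $X_h$.

Conversely, given two admissible functions, join their framings by framings $\nu_s<\mu$, $0\le s\le1$. By Lemma \ref{barrier} each $\nu_s$ carries an admissible $h$. Near $\partial W_{\nu_s}$ we have $h-h_0=a\,(\theta-\theta_s(p))^2$, where $\theta$ is the angle along the arcs and $a$ is smooth. Extend $a$, replace $\theta_s$ by $\theta_{s'}$ and use a cutoff function. This includes $h$ in a smooth family of admissible functions with framings $\nu_{s'}$, for $s'$ near $s$. The admissible functions with a given framing form a convex set, so a partition of unity in $s$ gives the required deformation.
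\end{proof}

For topological types in place of deformation classes, results of the following kind are due to Alexander, Ghomi and Wong \cite{AGW} and to Alexander and Ghomi \cite{AG}.

\begin{prop}\label{count}
If $\Gamma$ is real analytic, there are finitely many deformation classes. If $\Gamma$ lies on an ovaloid $O$, each class contains exactly one domain of $O$.
\end{prop}

\begin{proof}
A class is determined by $J$, by $\mu$ and by the set $E$ of pairs $(p,q)$ whose arcs have the same endpoint, since these data determine $W$ and $h_0$. There are finitely many choices of $J$.

Let $\Gamma$ be analytic, and let $S$ be the set of $(p,\xi)\in N$ for which there is a point $q$ as in Lemma \ref{hull}(iv), with $\xi$ in place of $\mu(p)$. For fixed $p$ these $\xi$ correspond to critical values, on $\Gamma$, of the angular coordinate around $p+T_p\Gamma$. By Sard's theorem $S$ has measure zero. As $S$ and $N$ are bounded and subanalytic, $\bar S$ is nowhere dense and $N\setminus\bar S$ has finitely many components \cite{BM}. The boundary of $\{\xi<\mu\}$ in $N$ lies in $S$. So $\{\xi<\mu\}\setminus\bar S$ is a union of these components. This leaves finitely many possibilities for $\mu$, all subanalytic. By \eqref{local}, $E$ is open and closed in the subanalytic set $\{(p,q):\la q-p,\mu(p)\ra=0\}$. So there are finitely many possibilities for $E$.

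Now let $\Gamma\subset O$. The normal $\nu_O$ is a framing. If $\mu(p)\le\nu_O(p)$, then Lemma \ref{hull}(iv) gives $q\ne p$ with $\la q-p,\nu_O(p)\ra\ge0$, which is impossible. So $\nu_O<\mu$. Each component $\Gamma_i$ of $\Gamma$ bounds a domain $O_i\subset O$ with inner conormal $-J\nu_O$. Attach the sets $\nu_O(O_i)$ to $W_{\nu_O}$ along the $\Gamma_i$. The result is a closed connected manifold that covers $\Sn$, hence is $\Sn$. Thus $W_{\nu_O}$ is the Gauss image of a domain of $O$ with boundary $\Gamma$, and the support function of this domain is admissible. Different such domains induce different orientations $J$.
\end{proof}

\section{A priori estimates}\label{apriori}

\subsection{Bound for the diameter}
The next estimate holds for all values of the curvature and uses only the ellipticity of $f$. We show that a large solution contains an almost complete round sphere. For embedded surfaces of constant mean curvature in a half-space with convex planar boundary, convergence to a sphere was proved by Ros and Rosenberg \cite{RR}.

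\begin{thm}\label{diam}
Suppose that $\Gamma$ is not an ovaloid in a hyperplane. Then there is a ball containing every member of $\cC$ on which $f(\kappa)$ is constant.
\end{thm}

\begin{proof}
Suppose not. After scaling and rotating we get hypersurfaces $\Sigma_j$ of constant curvature in the closed unit ball, with boundaries in $\{|x|<\epsilon_j\}$, where $\epsilon_j\to0$. Each has a point $z_j$ where $X=\nu=e$, a fixed unit vector. For any unit vector $\xi$ and $s\ge\epsilon_j$, every component of $\{\la X,\xi\ra\ge s\}$ is a point or a cap, by Lemma \ref{cap}.

\emph{Step 1: there is no collapse.} Apply Alexandrov's reflection method \cite{Al} to a cap, with hyperplanes parallel to its base. A first contact above half the height would make the cap a closed hypersurface. So the upper half of the cap reflects into its convex body, and $\la\nu,\xi\ra\ge0$ on this half. Taking $s=\epsilon_j$, we find for large $j$ that
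\[
\la X,\xi\ra\ge2/3\quad\text{implies}\quad\la\nu,\xi\ra\ge0.
\]
Where $|X-e|\le1/6$ this applies to all $\xi$ with $|\xi-e|\le1/6$, so $\la\nu,e\ra$ has a uniform positive lower bound there.

Let $D$ be the component of $\{\la X,e\ra\ge\epsilon_j\}$ containing $z_j$, and let $K_j$ be its convex body. Near $e$, the cap $D$ is a uniformly Lipschitz graph over a disc of fixed size. Moreover $K_j$ contains $\epsilon_je$, the reflection of $e$. Hence $K_j$ contains a ball of fixed radius $r>0$ centered at $o=e/2$.

\emph{Step 2: a radial graph over almost the whole sphere.} For unit vectors $\xi$ with $\la\xi,e\ra\ge2\epsilon_j$ let $H_\xi=\{x:\la x-o,\xi\ra\ge0\}$. The component $D_\xi$ of $X^{-1}(H_\xi)$ containing $z_j$ is a cap.

Seen from $o$, the cap $D$ is a radial graph over the complement of an open convex set of directions whose closure contains $-e$. So each point of $D\cap H_\xi$ is joined to $z_j$ by a meridian within $D\cap H_\xi$. Therefore $D\cap H_\xi\subset D_\xi$. Since $n\ge2$, all extreme points of $K_j\cap H_\xi$ lie on $D$. Thus the body of $D_\xi$ contains $K_j\cap H_\xi$. It follows that $D_\xi$ is a radial graph about $o$ over a hemisphere, with radial function between $r$ and $3/2$.

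These graphs agree where they overlap, because each is obtained by lifting the meridians from $e$, starting at $z_j$. Together they form a radial graph $S_j\subset\Sigma_j$ over the complement of a disc that shrinks to $-e$. Its gauge function is convex on each half-space $H_\xi$. A subsequence of the gauge functions converges locally uniformly off the ray $\Lambda=\{o-te:t\ge0\}$. The limit is locally convex off $\Lambda$. Segments missing $\Lambda$ are dense, so it extends to a convex function. Hence, over compact sets of directions other than $-e$, the $S_j$ converge to the boundary of a convex body $K$ with $o$ in its interior. Let $y_0$ be the point of $\Lambda\cap\partial K$.

\emph{Step 3: $K$ is a ball.} Let $e'$ be a unit vector close to $e$, and $\Pi$ the orthogonal projection along $e'$. Then $\Pi y_0$ is interior to $\Pi K$. Let $\Delta$ be a small open ball around $\Pi y_0$. Remove from $S_j$ a fixed neighborhood of the direction $-e$, so small that the corresponding part of $\partial K$ projects compactly into $\Delta$. Remove also everything that projects into $\Delta$.

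For large $j$, what remains consists of an upper and a lower graph, with heights $a_j^+\ge a_j^-$, over a connected compact set $\Omega_j$. The graphs meet exactly where $\nu\perp e'$. Over compact subsets of the interior of $\Pi K$ this follows from the convergence of locally convex graphs. The segment of $\partial K$ over a boundary point of $\Pi K$ is disjoint from $\Lambda$. So it has a neighborhood inside a single $H_\xi$, where $S_j$ bounds a convex body, and the description holds there too.

Suppose that $a_j^++a_j^-$ attains its maximum $2\lambda$ at a point not on $\partial\Delta$. The reflection of the upper graph in the hyperplane $\la x,e'\ra=\lambda$ lies above the lower graph and touches it. By the strong maximum principle, or by Hopf's lemma if $\nu\perp e'$ at the contact point, $a_j^++a_j^-$ is constant nearby. Hence the maximum is always attained on $\partial\Delta$. Replacing $e'$ by $-e'$ gives the same for the minimum. Let $j\to\infty$ and then shrink $\Delta$. We find that the midpoints of the chords of $K$ parallel to $e'$ all have the same height. So $K$ has a hyperplane of symmetry orthogonal to $e'$, for an open set of directions $e'$. These reflections fix the centroid and generate the orthogonal group. Thus $K$ is a ball.

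\emph{Step 4: conclusion.} By convexity, the normals of $S_j$ converge to those of $\partial K$ over compact sets of directions other than $-e$. So for every $\eta>0$ and large $j$, the Gauss map restricts to a covering of a spherical ball of radius $\pi-\eta$. By Lemma \ref{class}, $W$ contains a ball of radius $\pi-\eta$ that $\xi$ maps diffeomorphically onto a spherical ball of the same radius.

The arcs $\gamma_p$ have length at most $\pi$ and leave every compact set at their initial ends. So the center of this ball is within distance $\eta$ of $Z$. Letting $\eta\to0$, we obtain a section of $\xi$ over $\Sn\setminus\{a\}$ for some $a$. Its image is open. It is also closed. Otherwise the section would extend over $a$, by uniqueness of lifts on a punctured ball, and $W$ would be compact. Hence $W=\Sn\setminus\{a\}$.

Thus $W$ has one end, so $\Gamma$ is connected. Every arc starts at $a$, so $a$ is normal to $\Gamma$ everywhere and $\Gamma$ lies in a hyperplane. Since $\Gamma$ is embedded and $b_\nu>0$, it is an ovaloid there. This is a contradiction.
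\end{proof}

\subsection{Convergence to the hull}

\begin{lem}\label{converge}
Let $h_j$ be admissible with framings $\nu_j$. Suppose that $|X_{h_j}|\le\rho$ and that the maximum of $f(\kappa)$ on these hypersurfaces tends to $0$. Then $h_j\to h_0$ and $\nu_j\to\mu$ uniformly.
\end{lem}

\begin{proof}
Let $L=h_j(z)-h_0(z)>0$. By Lemma \ref{class} this is the height of a cap. Put $\lambda=L/\rho^2\le2/\rho$. The function $\la X,\xi(z)\ra+\lambda|X|^2/2$ has an interior maximum on the cap. At that point $\kappa_i\ge\lambda/(1+\lambda\rho)\ge\lambda/3$ for all $i$. Hence $L\le3\rho^2\max f(\kappa)\to0$.

Suppose that interior points $z_j$ of $W_{\nu_j}$ converge to $z\notin Z$, along a subsequence. Take a small closed ball around $z$ that misses $Z$. The function $h_j-h_0-|\xi-\xi(z_j)|^2$ is positive at $z_j$, and negative on the boundary of the ball for large $j$. By \eqref{above} its maximum point is interior to $W_{\nu_j}$. There $A[h_j]\le Cg$, so $f(\kappa)\ge1/C$, a contradiction. Consequently, for every framing $\nu'<\mu$, the set $W_{\nu_j}$ eventually misses $\partial W_{\nu'}$. This means $\nu_j>\nu'$.
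\end{proof}

\section{Uniqueness}\label{unique}
By Theorem \ref{diam}, part (i) of the Main Theorem follows from part (ii), which we now prove. No bound for the principal curvatures is needed.

Suppose that for a sequence $c\to0$ there are distinct admissible functions $h,\tilde h$ whose hypersurfaces lie in $B$ and satisfy $f(\kappa)=c\psi(X)$. We suppress the index of the sequence, and write $M,\tilde M\subset W$ for their domains. We may assume
\[
m=\max_W(h-\tilde h)>0.
\]
By \eqref{above} the maximum is attained in $M$. By Lemma \ref{converge}, $m\to0$, and along a subsequence the maximum points converge to some $z_0\in Z$.

Let $e=\xi(z_0)$, and translate so that $P(z_0)\subset e^\perp$. Near $z_0$ use coordinates $y\in e^\perp$, $|y|\le r\le1$, with $\xi$ parallel to $e+y$. Take $r$ so small that \eqref{local} holds. Define
\[
v(y)=\sqrt{1+|y|^2}\;h(y),\qquad u(x)=\max_{|y|\le r}\big(x\cdot y-v(y)\big),\quad x\in e^\perp,
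\]
and define $\tilde v,\tilde u$ and $v_0,u_0$ in the same way from $\tilde h$ and $h_0$. All these functions are convex, and $\partial u(x)$ is the set of maximizing $y$. If such a $y$ has $|y|<r$, then $X_h(y)=x-u(x)e$. If moreover $y\in\operatorname{int}M$, then $u$ is smooth near $x$ and its graph is a piece of the hypersurface. We have
\[
u,\tilde u\le u_0,\qquad u_0\ge0,\qquad \tilde u-u\le\sqrt2\,m,
\]
and $u,\tilde u\to u_0$ uniformly. The set $\{u_0=0\}$ is $\partial v_0(0)$, the convex hull of $P(z_0)$. Fix $\rho$ with $P(z_0)\subset\{|x|<\rho\}$.

\begin{lem}\label{section}
There is $\delta>0$ such that the following holds far enough along the sequence. If $|x|\le\rho$, $u(x)\le\delta$ and $y\in\partial\tilde u(x)\cap M$, then $|x|<\rho$ and $|y|<r/2$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{converge} gives limits $x$ and $y\in Z$ with $u_0(x)=0$ and $v_0(y)=x\cdot y$, where $|x|=\rho$ or $|y|\ge r/2$. Write $x$ as a convex combination of points $p_i\in P(z_0)$ with positive coefficients. Then $|x|<\rho$. By \eqref{local}, $p_i\cdot y\le v_0(y)$, and equality must hold. So $y\in\gamma_{p_i}$. This arc meets $Z$ only at $z_0$, hence $y=0$, a contradiction.
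\end{proof}

Fix this $\delta$, and let $x^*$ be a maximum point on $\{|x|\le\rho\}$ of
\begin{equation}\label{test}
\Phi=\tilde u-\Big(1+\frac m\delta\Big)u+\frac{m|x|^2}{2\rho^2}.
\end{equation}
The term $mu/\delta$ keeps $x^*$ near a flat face of the hull. It changes the curvature by only $O(cm)$, whereas the quadratic term changes it by at least a fixed multiple of $m$.

Let $y_1\to0$ be the maximum point of $h-\tilde h$, and $x_1=Dv(y_1)$. Then $u(x_1)\to0$, eventually $|x_1|<\rho$, and
\[
(\tilde u-u)(x_1)\ge(v-\tilde v)(y_1)\ge m.
\]
So $\Phi(x^*)\ge(1-o(1))m$. Since $\tilde u-u\le\sqrt2\,m$ and $u\ge-o(1)$, we eventually have
\begin{equation}\label{star}
u(x^*)\le\delta,\qquad \tilde u(x^*)>u(x^*).
\end{equation}

Take $\tilde y\in\partial\tilde u(x^*)$. By \eqref{star}, $v(\tilde y)>\tilde v(\tilde y)\ge v_0(\tilde y)$, so $\tilde y\in M$. Lemma \ref{section} gives $|x^*|<\rho$ and $|\tilde y|<r/2$. As $x^*$ is an interior maximum of $\Phi$,
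\[
y=\Big(1+\frac m\delta\Big)^{-1}\Big(\tilde y+\frac{mx^*}{\rho^2}\Big)\in\partial u(x^*).
\]
In particular $|y-\tilde y|\le Cm$ and $|y|<r$.

We claim that $y\in\operatorname{int}M$ and $\tilde y\in\operatorname{int}\tilde M$. If the first fails, then $v$ and $v_0$ agree to first order at $y$. So $u(x^*)=u_0(x^*)\ge\tilde u(x^*)$, contrary to \eqref{star}. If the second fails, then $p=x^*-\tilde u(x^*)e$ is a point of $\Gamma$, and $\tilde y\in\gamma_p\cap M$. By Lemma \ref{converge} the length of $\gamma_p\cap M$ tends to $0$. So $\gamma_p$ meets $\partial M$ at a point $y'$ with $|y'|<r$. There
\[
v(y')=\la p,e+y'\ra=x^*\cdot y'-\tilde u(x^*).
\]
This gives $u(x^*)\ge\tilde u(x^*)$, again contrary to \eqref{star}.

Thus $u$ and $\tilde u$ are smooth solutions near $x^*$, and at $x^*$
\[
\Big(1+\frac m\delta\Big)D^2u\ge D^2\tilde u+\frac m{\rho^2}I.
\]
The corresponding points $X,\tilde X$ of the two hypersurfaces satisfy $|X-\tilde X|\le\sqrt2\,m$. By \eqref{G1} and \eqref{G2},
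\[
\Big(1+\frac m\delta\Big)c\psi(X)\ \ge\ G(D^2\tilde u,y)+\frac m{\rho^2}G(I,y)\ \ge\ (1-Cm)\,c\psi(\tilde X)+\frac m{C},
\]
with $C$ independent of $c$. Hence $m\le Ccm$, which is impossible for small $c$. This proves parts (i) and (ii) of the Main Theorem.\qed

\section{Existence}\label{exist}
We now assume \eqref{f3} and prove part (iii). Fix a framing $\nu_1<\mu$. Choose $\iota>0$ so small that $\xi$ maps each ball of radius $2\iota$ centered in $W_{\nu_1}$ diffeomorphically onto a spherical ball. Let $\delta\in(0,1/2)$ satisfy $1-\delta^2>\cos\iota$ and be small compared with the sine of the angle between $\nu_1$ and $\mu$. Take a framing $\bar\nu$ with $\nu_1<\bar\nu<\mu$ whose angle with $\mu$ is at most $\delta$. Let $\bar h$ and $R$ be given by Lemma \ref{barrier}. Write $\bar M=W_{\bar\nu}$ and $\bar X=X_{\bar h}$, and let $\bar\psi$ be the value of $f(\kappa)$ on $\bar X$. Fix $c>0$ with $c\psi(\bar X)<\bar\psi$.

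The principal curvatures of $\bar X$ are at most $1/R$. So $(z,t)\mapsto\bar X(z)-t\xi(z)$ is an immersion for $t<R$, and we pull back the Euclidean structure by it. The unit field $V=\xi(z)=-Dt$ satisfies $0\le DV\le(R-t)^{-1}$ and $D_VV=0$. For $w\in C^{4,\alpha}(\bar M)$ vanishing on the boundary, let $\Sigma_w$ be the graph $t=w(z)$, and put $\beta=\la\nu,V\ra$. Let $\mathcal U$ be the component containing $0$ of the open set
\[
\{w:\ |w|<R/2,\ \ \beta>\cos\iota,\ \ \Sigma_w\text{ is strictly locally convex}\}.
\]
In the spirit of \cite{Su}, we consider for $0\le s\le1$ the equations
\begin{equation}\label{path}
f(\kappa[\Sigma_w])=\Psi_s:=(1-s)\,\bar\psi(z)\,e^{3w/R}+s\,c\psi(X).
\end{equation}
Locally $\Psi_s$ is a smooth positive function of position alone. In (a)--(c) below, $w\ge0$ is a strictly locally convex solution in $\overline{\mathcal U}$. It is smooth by elliptic regularity. Constants may depend on $c$, but not on $s$ or $w$.

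\subsection{Bounds for the height and the gradient}
By Lemma \ref{class}, $\Sigma_w$ belongs to $\cC$ and has an admissible support function $h$. By continuity, the point of $W$ that corresponds to $(z,w(z))$ is within distance $\iota$ of $z$. At a positive maximum of $w$ we have $\nu=\xi(z)$, so this point is $z$ itself. Hence
\[
\max w=\bar h(z)-h(z)\le\delta^2R.
\]
On $\Gamma$ we have $\bar\nu\le\nu<\mu$, so $\beta\ge\cos\delta$ there. Let $Y=V-\beta\nu$ be the tangential part of $V$. Then
\[
Y\big((R-t)\beta\big)=\beta|Y|^2+(R-t)\big(\la d\nu(Y),Y\ra-\beta\la D_\nu V,\nu\ra\big)\ge(R-t)\la d\nu(Y),Y\ra.
\]
So $(R-t)\beta$ attains its minimum on $\Gamma$ or where $\beta=1$. It follows that $\beta\ge1-\delta^2>\cos\iota$.

\subsection{Bound for the curvature on the boundary}
We use the barrier method of \cite{CNS,GS3,Su} and Trudinger's argument \cite{Tr} for the double normal derivative. Let $p\in\Gamma$ and $e=J\nu_1(p)$. By (a), in a neighborhood of $p$ of fixed size, $\Sigma_w$ is a graph $x-u(x)e$ with $|Du|\le C$. Its domain $\Omega$ has inner normal $\mathbf n=-\nu_1(p)$ at the projection $x_0$ of $p$. Since $b_{\nu_1}>0$, $\Omega$ has a uniformly convex defining function $\sigma\le0$ near $x_0$.

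Let $L=G^{ij}\partial_{ij}+G_{y_i}\partial_i$ and $\mathcal G=\sum G^{ii}\ge1/C$. Differentiating the equation gives $|Lu_k|\le C$. By \eqref{G1}, \eqref{G2} and \eqref{f3}, for large $T$ and $x$ close to $x_0$,
\[
L(\sigma+T\sigma^2)\ge c_1\mathcal G+G(c_1I+2T\,D\sigma\otimes D\sigma,\,Du)-C\ge c_1\mathcal G,
\]
where $c_1>0$ and $C$ do not depend on $T$. Consider a function
\[
\phi=a(x)\cdot Du+a_0(x)-\lambda\sqrt{1+|Du|^2},\qquad 0\le\lambda\le1,
\]
with $a,a_0$ bounded in $C^2$. By \eqref{G2} and the convexity of the square root term in $Du$, we have $L\phi\le C\mathcal G$. Apply the maximum principle near $x_0$ to $\phi+B_1|x-x_0|^2-B_2(\sigma+T\sigma^2)$, with $B_2\gg B_1\gg1$. This shows:
\begin{equation}\label{bdry}
\text{if $\phi\ge0$ on $\partial\Omega$ and $\phi(x_0)=0$, then $\partial_{\mathbf n}\phi(x_0)\ge-C$.}
\end{equation}
The tangential second derivatives of $u$ are bounded by (a). To bound the mixed ones, subtract from $u$ an extension of its boundary values, and take for $\pm\phi$ the derivative of the difference along a field tangent to $\partial\Omega$.

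Next let $\lambda$ be the minimum of $b_\nu(\tau,\tau)$ over all unit vectors $\tau$ tangent to $\Gamma$, and let it be attained at $(p,\tau)$. We claim that $\lambda\ge1/C$, and may assume that $\lambda$ is small. Extend $\tau$ to a local unit field tangent to $\Gamma$, and extend $D_\tau\tau$ smoothly into $\Omega$. Apply \eqref{bdry} to
\[
\phi=-\la D_\tau\tau,\,e+Du\ra-\lambda\sqrt{1+|Du|^2}.
\]
The coefficient of $u_{\mathbf{nn}}$ in $\partial_{\mathbf n}\phi(x_0)$ is $-b_{\nu_1}(\tau,\tau)+O(\lambda)\le-1/C$, and the other terms are bounded. So $|D^2u(x_0)|\le C$. Since $f=0$ on $\partial\Gamma_n^+$, the principal curvatures at $p$ are bounded below. This proves the claim.

At every boundary point the tangential Hessian is now uniformly positive and the mixed derivatives are bounded. Hence \eqref{f3} and the equation give $u_{\mathbf{nn}}\le C$.

\subsection{Global bound for the curvature}
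Suppose that
\[
\log\kappa_{\max}-\eta\log\beta+\tfrac12\epsilon|X|^2,\qquad 0<\eta\ll\epsilon\ll1,
\]
has an interior maximum. At that point choose a principal frame $\tau_i$ with $\kappa_1=\kappa_{\max}\ge1$, and write $h_{ij}$ for the second fundamental form. Differentiate \eqref{path} once and twice. Using the Codazzi equations, the concavity of $f$, and the identity $h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2$, we get
\begin{gather*}
\kappa_1^{-1}\sum f_ih_{11ii}\ge\kappa_1\Psi_s-\sum f_i\kappa_i^2-C,\\
\sum f_i\beta_{ii}\le-\beta\sum f_i\kappa_i^2+C\sum f_i+C,\qquad \sum f_i\big(\tfrac12|X|^2\big)_{ii}\ge\sum f_i-C.
\end{gather*}
The first derivative condition gives $(h_{11i}/\kappa_1)^2\le2\eta^2\beta_i^2/\beta^2+C\epsilon^2$. The second derivative condition then yields
\[
0\ge\kappa_1\Psi_s-(1-\eta)\sum f_i\kappa_i^2+(\eta-2\eta^2)\sum f_i\frac{\beta_i^2}{\beta^2}+(\epsilon-C\epsilon^2-C\eta)\sum f_i-C.
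\]
Since $\sum f_i\kappa_i^2\le\kappa_1\Psi_s$, we obtain $\eta\kappa_1\Psi_s\le C$. Together with (b) and \eqref{f1} this gives $C^{-1}<\kappa_i<C$. The estimates of Evans and Krylov \cite{Ev,Kr} and Schauder theory now give $\|w\|_{C^{4,\alpha}}<C$, and similar bounds of every order.

\subsection{The degree argument}
With the constant just obtained, let $\mathcal O$ be the set of $w\in\mathcal U$ such that
\[
w>0\ \text{ in }\operatorname{int}\bar M,\qquad \partial_{\mathbf n}w>0\ \text{ on }\partial\bar M,\qquad \kappa_i>C^{-1},\qquad \|w\|_{C^{4,\alpha}}<C,
\]
where $\mathbf n$ is now the inner normal of $\bar M$. This set is bounded and open. Suppose that a solution $w\ge0$ vanishes together with its gradient at a point of $\bar M$. Then $\nabla^2w\ge0$ there, so $\Psi_s\ge\bar\psi$, which is false for $s>0$. With (a)--(c), this shows that \eqref{path} has no solution on $\partial\mathcal O$ for $0<s\le1$. The degree of Li \cite{Li} is therefore defined and independent of $s\in(0,1]$.

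For $s=0$ the only solution $w\ge0$ in $\overline{\mathcal U}$ is $w=0$. Indeed, at a positive maximum, comparison with the parallel hypersurface would give
\[
f(\kappa)\le\frac{\bar\psi}{1-w/R}<\bar\psi\,e^{3w/R}.
\]
The linearization at $w=0$, $s=0$ has zeroth order coefficient $\sum f_i\kappa_i^2-3\bar\psi/R<0$, so it is invertible. For small $s$ there is thus a unique solution near $0$. It is nondegenerate and has the form $w=s\dot w+o(s)$. The linearized operator maps $\dot w$ to $c\psi(\bar X)-\bar\psi<0$. So $\dot w>0$ in the interior and $\partial_{\mathbf n}\dot w>0$, and this solution lies in $\mathcal O$. By compactness it is the only solution in $\mathcal O$ for small $s>0$.

Hence the degree is $\pm1$, and for $s=1$ we obtain a member of $\cC$ with $f(\kappa)=c\psi(X)$. These solutions lie in a bounded set independent of $c$. By Lemma \ref{converge} their support functions tend to $h_0$ as $c\to0$. So they lie in any given neighborhood of the convex hull of $\Gamma$, and in particular in $B$, once $c$ is small. The Main Theorem is proved.\qed

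\end{document}
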